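# Smoothed local projections are optimal for unit-root-robust inference in SVARs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much precision must be given up to make Gaussian inference in a structural vector autoregression robust to unit roots. The estimator fits the VAR recursion to the first $H$ local projection estimates. For every $H=o(T)$ it is asymptotically normal, and a dependent wild bootstrap is consistent, uniformly over all nonexplosive VARs of a given order. Polynomial trends, arbitrary initial values and conditional heteroscedasticity are allowed. The main result is a matching efficiency bound with the sharp constant. Under Gaussian shocks, take any uniformly valid confidence interval for an impulse response at a fixed horizon whose length is asymptotically nonrandom. For some $H=o(T)$, the smoothed interval is asymptotically no longer, at all parameter values at once. These values include repeated and seasonal unit roots and points where the delta method fails.

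**Keywords:** SVAR, smoothed local projections, efficiency bound, uniform inference, unit roots, dependent wild bootstrap.

## 1 Introduction

Users of structural vector autoregressions (SVARs) choose between two estimators of impulse response functions (IRFs). Iterating a least squares VAR is efficient for stationary data, but its Gaussian approximation breaks down at unit roots (Sims, Stock and Watson, 1990). Lag-augmented local projections (LP) remain Gaussian there, at a cost in variance (Jordà, 2005; Montiel Olea and Plagborg-Møller, 2021). Gafarov, Karamysheva, Polbin and Skrobotov (2024, henceforth GKPS) prove joint normality of LP estimates for a fixed nonexplosive VAR and a fixed number of horizons. They then recover part of the lost precision by minimum distance smoothing. This leaves open how much can be recovered, and whether another robust method would do better.

This paper answers both questions. With a growing number $H=o(T)$ of horizons, smoothing recovers all of the precision of least squares in stationary models. At unit roots it comes within a factor that diverges as slowly as one likes. The estimator stays jointly normal uniformly over the whole nonexplosive parameter space. No restriction is placed on the size of the coefficients, the multiplicity or frequency of the roots, or the cointegration structure. Three further results build on this.

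*The efficiency bound.* Theorem 6 is the main result. In the Gaussian model, every uniformly valid interval with asymptotically nonrandom length is matched or beaten everywhere by a smoothed LP interval. The proof shows that every nonexplosive VAR is statistically indistinguishable from a mildly stationary one whose Fisher information is no larger than the information that smoothing uses.

*Intervals where the delta method fails.* The gradient of an IRF can vanish, which invalidates VAR-based intervals even without persistence (Benkwitz, Lütkepohl and Neumann, 2000; see Bei and Navjeevan, 2026, for the general problem). A curvature adjustment restores uniform coverage, and the optimality result includes these points. The same adjustment handles weak volatility-based instruments (VIV).

*Simultaneous bands.* A sup-$t$ band covers all $H=o(T)$ horizons uniformly, with a critical value that stays bounded.

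The estimator is a form of the projection minimum distance method, which Jordà and Kozicki (2011) developed for stationary data. The closest precedent for its properties is Han, Phillips and Sul (2011). For the scalar AR(1), they construct a different estimator that is uniformly normal, efficient under stationarity, and nearly $T$-consistent at unity. Lag augmentation (Toda and Yamamoto, 1995; Inoue and Kilian, 2020), quasi-differencing (Gorodnichenko, Mikusheva and Ng, 2012) and overidentified LP (Guo, Wang and Xu, 2026) converge at rate $\sqrt T$ at a unit root. The IVX method of Phillips and Magdalinos (2009) is faster. Holberg and Ditlevsen (2023) prove its uniform validity for the entire coefficient matrix of a VAR(1), excluding seasonal roots and higher-order integration. I know of no earlier bound like Theorem 6, even for the AR(1).

Section 2 gives the model and the estimator. Section 3 develops inference, Section 4 contains the efficiency results and applications, and Section 5 concludes. The theorems are proved in the Appendix, using five lemmas proved in the Supplementary Appendix.

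## 2 The model and the estimator

### 2.1 Heteroscedastic shocks and unrestricted persistence

The $n$-vector $y_t$ follows a VAR of known order $p$,

$$y_t=\Pi\mu_t+AX_{t-1}+\eta_t,\qquad t=1,\dots,T. \tag{1}$$

Here $\mu_t=(1,t,\dots,t^k)'$, $A=(A_1,\dots,A_p)$, and $X_t=(y_t',\dots,y_{t-p+1}')'$ has dimension $d=np$. Let $F$ be the companion matrix and $\rho(A)$ its spectral radius.

Write $\Sigma=\mathbb E\eta_t\eta_t'=BB'$, where $B$ is the Cholesky factor. As in GKPS, an observed scalar $Z_t$ may shift the volatility of one shock, and $\beta_Z=\mathbb E\,\eta_t\eta_{1t}(Z_t-\mathbb EZ_t)$. Define the stacked vectors

$$\theta=(\operatorname{vec}A,\ \operatorname{vech}B,\ \beta_Z),\qquad g_t=\big(\operatorname{vech}(\eta_t\eta_t'-\Sigma),\ (\eta_t\eta_{1t}-\mathbb E\eta_t\eta_{1t})(Z_t-\mathbb EZ_t)-\beta_Z\big).$$

Without an external variable, the last blocks are deleted.

**Assumption 1.** For constants $q>8$ and $c_0>0$:

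1. $(\eta_t,Z_t)_{t\in\mathbb Z}$ is strictly stationary, and $\mathbb E[\eta_t\mid\mathcal F_{t-1}]=0$ for its natural filtration.
2. $\mathbb E|\eta_t|^q\le 1/c_0$ and $|Z_t|\le1/c_0$. The strong mixing coefficients satisfy $\sum_m m^6\alpha_{\rm mix}(m)^{1-8/q}\le1/c_0$.
3. $\mathbb EZ_t\eta_t=0$ and $\mathbb EZ_t\eta_t\eta_{t-l}'=0$ for $l\ge1$.
4. The eigenvalues of $\Sigma$ are at least $c_0$. So are those of the long-run covariance matrix of $(g_t,\eta_{t-1}\otimes\eta_t,\dots,\eta_{t-j}\otimes\eta_t)$, for every $j$.

**Assumption 2.** $A\in\mathcal A=\{A:\rho(A)\le1\}$. The matrix $\Pi$ and the observed, possibly random, initial value $X_0$ are arbitrary.

Assumption 1 concerns only the shocks and allows asymmetric conditional heteroscedasticity. Compared with GKPS, it asks for faster mixing, a bounded instrument and nondegenerate scores.

A statement holds *uniformly* if it holds along every sequence of data generating processes that satisfy both assumptions with fixed $n,p,k,q,c_0$.

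The reduced-form IRFs are given by $C_0=I$, $C_h=0$ for $h<0$, and

$$C_h=AK_{h-1}\quad(h\ge1),\qquad K_h=(C_h',\dots,C_{h-p+1}')'=F^hK_0. \tag{2}$$

The central object is

$$\Gamma_m=\sum_{j=0}^{m-1}K_j\Sigma K_j',$$

the variance of the part of $X_t$ due to the last $m$ shocks. It is positive definite for $m\ge p$, because $(K_0,\dots,K_{p-1})$ is block triangular with identity diagonal.

### 2.2 Smoothed local projections

Choose $H\ge p$ and put $N=T-H$. Let $\hat\eta_t$ be the residual from regressing $y_t$ on $(X_{t-1},\mu_t)$ over $t=1,\dots,N$. Let $\hat\Sigma,\hat B,\hat\beta_Z,\hat g_t$ be the sample analogs based on these residuals. The lag-augmented LP estimates on this common sample are

$$\hat C_h=\frac1N\sum_{t=1}^Ny_{t+h}\hat\eta_t'\,\hat\Sigma^{-1},\qquad -p\le h\le H.$$

Automatically $\hat C_0=I$ and $\hat C_h=0$ for $h<0$. Stack these estimates into $\hat K_h$ and fit (2) by least squares across horizons:

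$$\hat A=\sum_{h=1}^H\hat C_h\hat\Sigma\hat K_{h-1}'\,\hat\Gamma^{-1},\qquad\hat\Gamma=\sum_{h=0}^{H-1}\hat K_h\hat\Sigma\hat K_h'. \tag{3}$$

This requires no numerical optimization and no large weight matrix.

Since $\mu_{t+h}$ is linear in $\mu_t$, it is orthogonal to the residuals. Equation (1) therefore gives the exact identity

$$\hat C_h-A\hat K_{h-1}=\tilde R_h\hat\Sigma^{-1},\qquad\tilde R_h=\frac1N\sum_{t=1}^N\eta_{t+h}\hat\eta_t',\qquad 1\le h\le H. \tag{4}$$

Whatever the roots are, the errors in regression (3) are essentially sample autocovariances of the shocks.

Let $J$ be the Jacobian of $(\operatorname{vech}\Sigma,\beta_Z)\mapsto(\operatorname{vech}B,\beta_Z)$, and define

$$w_t=\Gamma_H^{-1/2}\sum_{h=1}^HK_{h-1}\eta_{t-h},\qquad\xi_t=(w_t\otimes\eta_t,\ g_t),\qquad S=T^{-1/2}\operatorname{diag}(\Gamma_H^{-1/2}\otimes I_n,\ J).$$

**Theorem 1.** *Suppose Assumptions 1–2 hold and $p\le H=o(T)$. Then, uniformly, $\Gamma_H^{-1/2}\hat\Gamma\,\Gamma_H^{-1/2}\to_pI$ and*

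$$S^{-1}(\hat\theta-\theta)=N^{-1/2}\sum_{t=1}^N\xi_t+o_p(1).$$

*Proof.* See Appendix A.1.

## 3 Analytical and bootstrap inference

### 3.1 Uniform asymptotic normality

Let $\Omega_H=\sum_{l\in\mathbb Z}\mathbb E\xi_t\xi_{t+l}'$ and $V_H=S\Omega_HS'$.

**Theorem 2.** *Under the conditions of Theorem 1, $V_H^{-1/2}(\hat\theta-\theta)\to_dN(0,I)$ uniformly.*

*Proof.* See Appendix A.2.

Every linear combination of the coefficients is thus normal at its own rate. This includes the combinations for which least squares has a Dickey–Fuller limit.

**Example 1.** Let $y_t=ay_{t-1}+\eta_t$ with i.i.d. shocks, and fix $h$. The table shows $T$ times the asymptotic variance of three estimators of $a^h$.

| Estimator | General $a$ | $a=1$ |
|---|---|---|
| Lag-augmented LP | $\sum_{j<h}a^{2j}$ | $h$ |
| Lag-augmented AR | $h^2a^{2h-2}$ | $h^2$ |
| Smoothed LP | $h^2a^{2h-2}/\sum_{j<H}a^{2j}$ | $h^2/H$ |

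For $|a|<1$ the last row converges to the least squares value as $H\to\infty$. At $a=1$ it converges to zero. For comparison, Guo, Wang and Xu (2026) obtain $2-1/h$ at $a=1$ with one extra instrument, and $1$ in the limit of many.

### 3.2 Dependent wild bootstrap

The following algorithm applies the multipliers of Shao (2010), in the form used by GKPS, to the scores of (3).

**Algorithm 1.**

- *Step 1.* Compute $\hat w_t=\hat\Gamma^{-1}\sum_{h=1}^{\min(H,t-1)}\hat K_{h-1}\hat\eta_{t-h}$ and $\hat\varphi_t=(\hat w_t\otimes\hat\eta_t,\ \hat J\hat g_t)$.
- *Step 2.* Choose an integer bandwidth $b$. Draw i.i.d. $N(0,1)$ variables $\zeta_u$ and set $\nu_t=b^{-1/2}\sum_{u=t-b+1}^t\zeta_u$.
- *Step 3.* Set $\theta^*=\hat\theta+N^{-1}\sum_{t=1}^N\hat\varphi_t\nu_t$.

Given the data, $\theta^*\sim N(\hat\theta,\hat V)$, where $\hat V$ is a Bartlett kernel estimator.

**Theorem 3.** *Under the conditions of Theorem 1, if $b\to\infty$ and $b=o(T)$, then $V_H^{-1/2}\hat VV_H^{-1/2}\to_pI$ uniformly.*

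*Proof.* See Appendix A.3.

By Theorems 2 and 3, Wald tests of linear restrictions, including Granger noncausality, have their usual $\chi^2$ limits uniformly.

### 3.3 Confidence intervals for IRFs

At a fixed horizon, reduced-form, cumulative and recursively identified IRFs are polynomials in $\theta$. For a nonconstant polynomial $\psi$, a positive definite $V$ and $\lambda>0$, define

$$s(\theta,V,\lambda)^2=\nabla\psi(\theta)'V\nabla\psi(\theta)+\lambda^{-2}\,\mathbb E\big[\psi(\theta+\lambda\tau)-\psi(\theta)-\lambda\nabla\psi(\theta)'\tau\big]^2,\qquad\tau\sim N(0,V).$$

The first term is the delta-method variance. The second measures curvature on a neighborhood enlarged by the factor $\lambda$, and can be computed from the bootstrap draws. With $c_\alpha=\Phi^{-1}(1-\alpha/2)$, the smoothed LP interval is

$$CI^{H,\lambda}=\big[\psi(\hat\theta)\pm c_\alpha\,s(\hat\theta,\hat V,\lambda)\big].$$

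**Theorem 4.** *Assume the conditions of Theorem 3 and let $\lambda\to\infty$. Let $\psi=\psi_T$ be any nonconstant polynomials of bounded degree. Put $s=s(\theta,V_H,\lambda)$ and $\sigma^2=\nabla\psi(\theta)'V_H\nabla\psi(\theta)$. Then, uniformly, $s(\hat\theta,\hat V,\lambda)/s\to_p1$ and*

$$P\big(\psi(\theta)\in CI^{H,\lambda}\big)=2\Phi(c_\alpha s/\sigma)-1+o(1)\ \ge\ 1-\alpha+o(1),$$

*with the convention $s/0=\infty$.*

*Proof.* See Appendix A.4.

For linear $\psi$, $s=\sigma$. For fixed $\psi$ and a fixed stationary model with $\nabla\psi\ne0$, one has $s/\sigma\to1$ whenever $\lambda=o(\sqrt T)$.

## 4 Efficiency and applications

### 4.1 Comparison with least squares

The shocks generate regressor variance of at most $\Gamma_T$, and smoothing uses $\Gamma_H$. The next theorem compares the two.

**Theorem 5.** *Suppose Assumptions 1–2 hold.*

*(a) There is a $\kappa$ depending only on $d$ such that, for $12d\le H\le T$,*

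$$\Gamma_H\preceq\Gamma_T\preceq\min\Big\{(T/H)^\kappa,\ \exp\frac{\kappa}{H(1-\rho(A))}\Big\}\,\Gamma_H.$$

*(b) Let $\Pi=0$ and $X_0=0$, and let $\hat A^{LS}$ be the coefficient from regressing $y_t$ on $X_{t-1}$. If $H=o(T)$ and $H(1-\rho(A))\to\infty$, then $\sqrt T(\hat A-\hat A^{LS})\Gamma_H^{1/2}\to_p0$.*

*Proof.* See Appendix A.5.

### 4.2 The efficiency bound

The loss that remains near unit roots cannot be avoided. Consider the Gaussian model with i.i.d. $\eta_t\sim N(0,BB')$, $\Pi=0$, $X_0=0$ and $\theta=(A,B)$. Competing procedures may exploit all of these restrictions. In this model

$$V_H^{-1}=T\operatorname{diag}(\Gamma_H\otimes\Sigma^{-1},\ \mathcal I_B), \tag{5}$$

where $\mathcal I_B$ is the Fisher information for $B$ in one draw from $N(0,BB')$.

Below, $\mathcal K$ ranges over compact sets of nonsingular Cholesky factors, and $|CI|$ denotes length. A sequence of intervals $CI_T$ for $\psi_T(\theta)$ is *valid* if, for every $\mathcal K$,

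$$\liminf_T\inf_{\theta\in\mathcal A\times\mathcal K}P_\theta(\psi_T(\theta)\in CI_T)\ge1-\alpha.$$

It is *standard* if, in addition, there are nonrandom $\ell_T(\theta)>0$ such that $|CI_T|/\ell_T(\theta)\to_p1$ uniformly on each $\mathcal A\times\mathcal K$.

A valid Wald interval is standard if its analytical or bootstrap standard error is uniformly consistent for a nonrandom scale. The definition assumes nothing about the estimator, its rate or its limit law. By Theorem 4, $CI^{H,\lambda}$ is standard when $H=o(T)$ and $\lambda\to\infty$.

**Theorem 6.** *Let $\psi_T$ be nonconstant polynomials of bounded degree in $(A,B)$.*

*(a) If $CI_T$ is valid, then for all $\delta,\epsilon\in(0,1)$, $\lambda>0$ and $\mathcal K$,*

$$\liminf_T\ \inf_{\theta\in\mathcal A\times\mathcal K}P_\theta\Big(|CI_T|>(1-\epsilon)\,2c_\alpha\,s(\theta,V_{\lceil\delta T\rceil},\lambda)\Big)>0.$$

*(b) If $CI_T$ is standard, there is a sequence $\bar\lambda_T\to\infty$ with the following property. Take any integers $\lambda_T\to\infty$ with $\lambda_T\le\bar\lambda_T$, and set $H_T=\lceil T/\lambda_T\rceil$. Then $CI^{H_T,\lambda_T}$ is standard, and for all $\epsilon>0$ and $\mathcal K$,*

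$$\sup_{\theta\in\mathcal A\times\mathcal K}P_\theta\big(|CI^{H_T,\lambda_T}|>(1+\epsilon)|CI_T|\big)\to0.$$

*Proof.* See Appendix A.6.

Smoothed LP intervals are therefore an asymptotically complete class among standard intervals. The comparison holds at every parameter value, and not only in the worst case.

**Remark 1.** In Example 1 with $\psi=a$, part (a) forces $T\ell_T\to\infty$ at $a=1$ for every standard interval. So the condition $H=o(T)$ in Theorem 4 cannot be relaxed, and no single standard interval is best. Test inversion methods such as those studied by Mikusheva (2007) have random length of order $1/T$ there and are not standard. Part (a) applies to them, but part (b) does not.

### 4.3 Sup-$t$ bands over a growing number of horizons

Let $\psi_h(\theta)=e_i'C_h(A)\beta$, where $e_i$ is a coordinate vector and $\beta$ is a fixed vector, a column of $B$, or $\beta_Z$. Define

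$$\sigma_h^2=\nabla\psi_h'V_H\nabla\psi_h,\qquad r_h=\frac{\sqrt h}T\Big(\sum_{j=0}^{h-1}|e_i'C_j(A)|^2\Big)^{1/2},\qquad s_h=\sigma_h+\lambda r_h.$$

The term $r_h$ bounds the curvature. It is of order $\sqrt{h/T}$ times the standard error of a reduced-form LP estimate. The following band adapts that of Montiel Olea and Plagborg-Møller (2019).

**Algorithm 2.**

- *Step 1.* Compute $\hat s_h$ by evaluating $s_h$ at $(\hat\theta,\hat V)$.
- *Step 2.* Let $\hat c$ be the larger of $c_\alpha$ and the bootstrap $1-\alpha$ quantile of $\max_{1\le h\le H}|\nabla\psi_h(\hat\theta)'(\theta^*-\hat\theta)|/\hat s_h$.
- *Step 3.* Report $\psi_h(\hat\theta)\pm\hat c\,\hat s_h$ for $h=1,\dots,H$.

**Theorem 7.** *Let $\lambda\to\infty$ at any rate.*

*(a) Under the conditions of Theorem 3, the band covers $\psi_1,\dots,\psi_H$ simultaneously with probability at least $1-\alpha+o(1)$, uniformly. Coverage tends to exactly $1-\alpha$ if $\max_h\sigma_h/s_h\to1$. Moreover $\hat c^2\le\chi^2_{\dim\theta,\,1-\alpha}$.*

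*(b) In the Gaussian model, let $1\le h=h_T=o(T)$, and let $\ell_T$ be the length function of a standard interval for $\psi_h$. There is an $H=o(T)$ with $H\ge\max(h,p)$ such that $2c_\alpha\sigma_h\le(1+o(1))\ell_T+\lambda r_h$ uniformly on each $\mathcal A\times\mathcal K$.*

*Proof.* See Appendix A.7.

Part (b) extends the efficiency bound to growing horizons, up to the curvature term. In Example 1 with $a=1$ and $\lambda=o(\sqrt{T/H})$, the band is asymptotically exact and has width of order $h/\sqrt{TH}$. A pointwise LP interval has width of order $\sqrt{h/T}$.

### 4.4 Structural IRFs identified by a possibly weak VIV

Under the identifying assumption of GKPS, the normalized response $\psi^0$ of variable $i$ at a fixed horizon $h\ge1$ solves

$$e_i'C_h(A)\beta_Z-\psi^0\beta_{Z1}=0.$$

For each $\psi^0$, the left side is a nonconstant polynomial in $\theta$. Collect the values of $\psi^0$ whose interval $CI^{H,\lambda}$ contains zero. Theorem 4 allows the polynomial to vary with $T$. This Anderson–Rubin set therefore has asymptotic coverage at least $1-\alpha$, uniformly over persistence and instrument strength.

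## 5 Conclusion

In a finite-order VAR, the price of standard inference that is robust to unit roots is the replacement of $\Gamma_T$ by $\Gamma_H$ for some $H=o(T)$. Smoothed local projections pay exactly this price, and it vanishes for stationary data.

The results have three limits. First, they need a correctly specified finite lag order. Smoothing does not retain the misspecification robustness of raw LP (Montiel Olea, Plagborg-Møller, Qian and Wolf, 2024), and raw LP can be efficient when the order diverges (Xu, 2023). Second, optimality is proved under Gaussian shocks, although validity is not confined to them. Third, the theory is first order. It gives no finite-sample rule for $H$ or $\lambda$, and I report no simulations.

# Appendix

## A Proofs of the main results

All arguments are along an arbitrary sequence of data generating processes. Constants $C$ depend only on $n,p,k,q,c_0$. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|_r$ is the $L^r$ norm, and $\mathsf G$ is a standard normal vector. Put $\bar K_j=\Gamma_H^{-1/2}K_j$, so that $\sum_{j<H}\bar K_j\Sigma\bar K_j'=I$.

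Let $L_A(z)=I-\sum_iA_iz^i$. Then $L_A(z)^{-1}=\sum_jC_jz^j$, and as power series

$$L_{A+\Delta}(z)=\big(I-D(z)\big)L_A(z),\qquad D(z)=\sum_{j\ge1}\Delta K_{j-1}(A)z^j. \tag{6}$$

Lemma S.3 provides the representation $\hat\eta_t-\eta_t=\pi'x_t$, where $\pi=O_p(1)$, $x_t$ is $\mathcal F_{t-1}$-measurable, and $\sum_t\|x_t\|_4^2\le C$.

### A.1 Proof of Theorem 1, linear representation

**Step 1.** For each $h\ge0$, the martingale $\sum_tx_t\eta_{t+h}'$ has second moment at most $C$. By Assumption 1.3, the entries of $\sum_tx_t\eta_t'Z_t$ are Wick forms of degree one or two, so they are $O_p(1)$ by Lemma S.2(b). Also $\sum_t|x_t|^2=O_p(1)$.

Replacing $\hat\eta_t$ by $\eta_t$ therefore changes $\hat\Sigma$ and $\hat\beta_Z$ by $O_p(1/T)$. Centering at sample means contributes a product of two $O_p(T^{-1/2})$ terms. The delta method gives the expansion for $(\hat B,\hat\beta_Z)$.

**Step 2.** Let $R_h=N^{-1}\sum_{t\le N}\eta_{t+h}\eta_t'$. Step 1 gives

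$$\sum_{h\le H}|\tilde R_h-R_h|^2=O_p(H/T^2). \tag{7}$$

Solving the recursion (4) gives

$$\Gamma_H^{-1/2}(\hat K_h-K_h)=\sum_{l=1}^h\bar K_{h-l}R_l\hat\Sigma^{-1}+\sum_{l=1}^h\bar K_{h-l}(\tilde R_l-R_l)\hat\Sigma^{-1}. \tag{8}$$

Lemma S.2(a) gives $\mathbb E|\sum_l\bar K_{h-l}R_l|^2\le C/T$. By Cauchy–Schwarz and (7), the second sum has squared norm $O_p(H/T^2)$ uniformly in $h$. Hence

$$\sum_{h<H}|\Gamma_H^{-1/2}(\hat K_h-K_h)|^2=O_p(H/T),$$

which proves the claim about $\hat\Gamma$.

**Step 3.** Let $c_{t,h}$ be weights independent of the data, with $|c_{t,h}|\le c_t$ and $\mathbb Ec_t^2\le1$. Put $M_h=N^{-1}\sum_{t=1}^Tc_{t,h}\eta_t\eta_{t-h}'$. I claim that whenever $\sum_{h\le H}|\tilde M_h-M_h|^2=o_p(1/T)$,

$$\sum_{h=1}^H\tilde M_h\hat K_{h-1}'\Gamma_H^{-1/2}=\sum_{h=1}^HM_h\bar K_{h-1}'+o_p(T^{-1/2}). \tag{9}$$

By Step 2 and Cauchy–Schwarz, $\tilde M_h$ may be replaced by $M_h$. Now insert (8) and argue entry by entry, taking the $O_p(1)$ entries of $\hat\Sigma^{-1}$ outside the sums.

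The first sum in (8) produces $N^{-2}$ times quartic forms of the type in Lemma S.4. Applied conditionally on the weights, that lemma bounds their contribution by $O_p(\sqrt H/T)$.

The second sum produces terms $\sum_la_lb_l$. Here $b_l$ is an entry of $\tilde R_l-R_l$, and $a_l$ is the sum over $h>l$ of an entry of $M_h$ times an entry of $\bar K_{h-1-l}$. Lemma S.2(a) gives $\mathbb Ea_l^2\le C/T$, so by (7) these terms are $O_p(H/T^{3/2})$. Both contributions are $o_p(T^{-1/2})$, which proves (9).

**Step 4.** By (3) and (4), $\hat A-A=\sum_h\tilde R_h\hat K_{h-1}'\hat\Gamma^{-1}$. Apply (9) with $c_{t,h}=1\{h<t\le N+h\}$, for which $M_h=R_h$. With Step 2, this yields

$$\sqrt T(\hat A-A)\Gamma_H^{1/2}=\sqrt N\sum_hR_h\bar K_{h-1}'+o_p(1).$$

The leading term differs from $N^{-1/2}\sum_{t\le N}\eta_tw_t'$ only through the dates $t\le H$ and $t>N$. By Lemma S.2(a), the difference is $O_p(\sqrt{H/T})$. ∎

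### A.2 Proof of Theorem 2, asymptotic normality

**Step 1.** By Lemma S.2, for every interval of dates $I$,

$$\Big\|\sum_{t\in I}\xi_t\Big\|_4\le C|I|^{1/2}. \tag{10}$$

For $l\ge1$, the first block of $\xi_{t+l}$ is a martingale difference, so it is uncorrelated with $\xi_t$. Davydov's covariance inequality bounds $|\mathbb Eg_{t+l}\xi_t'|$ by $C\alpha_{\rm mix}(l)^{1/2}\le Cl^{-3}$. Thus $\Omega_H$ is bounded, and $\operatorname{Var}(|I|^{-1/2}\sum_I\xi_t)-\Omega_H\to0$ uniformly as $|I|\to\infty$.

For a unit vector $a$, the variable $a'\xi_t$ is a linear combination of the variables in Assumption 1.4. Its coefficient vector has norm bounded away from zero, because $\sum_j\bar K_j\Sigma\bar K_j'=I$. Hence $\Omega_H^{-1}$ is bounded too.

**Step 2.** Split $1,\dots,N$ into $r$ blocks of nearly equal length, and delete the first $H+\lceil\sqrt T\rceil$ dates of each. Let $r\to\infty$ so slowly that $r^2(H+\sqrt T)/T\to0$. By (10), the deleted terms are $o_p(\sqrt T)$.

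The remaining block sums depend on sets of dates at least $\sqrt T$ apart. Their joint characteristic function thus factorizes up to $Cr\,\alpha_{\rm mix}(\lfloor\sqrt T\rfloor)\to0$. For independent copies, (10) makes the Lyapunov ratio $O(1/r)$. Therefore

$$\Omega_H^{-1/2}N^{-1/2}\sum_{t\le N}\xi_t\to_dN(0,I). \tag{11}$$

The matrix $V_H^{-1/2}S\Omega_H^{1/2}$ is orthogonal, so Theorem 1 completes the proof. ∎

### A.3 Proof of Theorem 3, wild bootstrap

**Step 1.** Note that $\mathbb E\nu_t^2=1$, and that the covariance matrix of $(\nu_t)$ has operator norm at most $b$. By construction,

$$A^*-\hat A=\sum_h\tilde M_h\hat K_{h-1}'\hat\Gamma^{-1},\qquad\tilde M_h=N^{-1}\sum_{t=h+1}^N\nu_t\hat\eta_t\hat\eta_{t-h}'.$$

Take $c_{t,h}=\nu_t1\{h<t\le N\}$. Then

$$N(\tilde M_h-M_h)=\Big(\sum_t\nu_t\eta_tx_{t-h}'\Big)\pi+\pi'\Big(\sum_t\nu_tx_tx_{t-h}'\Big)\pi+\pi'\sum_t\nu_tx_t\eta_{t-h}'.$$

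The first sum is bounded in $L^2$ by the martingale property, and the second by Minkowski's inequality. The third, once centered given $\nu$, is bounded in $L^2$ by Lemma S.2(b). By Bessel's inequality, its conditional means satisfy

$$\sum_h\mathbb E\Big|\sum_t\nu_t\,\mathbb Ex_t\eta_{t-h}'\Big|^2\le b\sum_t\sum_h|\mathbb Ex_t\eta_{t-h}'|^2\le Cb.$$

Hence $\sum_h|\tilde M_h-M_h|^2=O_p((H+b)/T^2)=o_p(1/T)$, and (9) applies. The dates $t\le H$ are handled as in Step 4 of A.1.

For the other block,

$$|\hat g_t-g_t|\le O_p(1)\big(|x_t||\eta_t|+|x_t|^2+T^{-1/2}(1+|\eta_t|^2)\big),$$

with the same $O_p(1)$ factor for all $t$. So $\sum_t|\hat g_t-g_t|^2=O_p(1)$, and $N^{-1/2}\sum_t\nu_t(\hat g_t-g_t)$ has conditional variance $O_p(b/T)$. Altogether,

$$S^{-1}(\theta^*-\hat\theta)=(I+o_p(1))\,N^{-1/2}\sum_{t\le N}\nu_t\xi_t+o_p(1). \tag{12}$$

**Step 2.** Given the underlying process, $N^{-1/2}\sum_t\nu_t\xi_t$ has covariance matrix

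$$N^{-1}\sum_{u=2-b}^N\Xi_u\Xi_u',\qquad\Xi_u=b^{-1/2}\sum_{t\in[u,u+b)\cap[1,N]}\xi_t.$$

By (10) and Lemma S.2(c), this matrix equals its mean plus $o_p(1)$. By Step 1 of A.2, the mean is $\Omega_H+o(1)$.

It follows from (12) that $S^{-1}(\theta^*-\hat\theta)-N^{-1/2}\sum_t\nu_t\xi_t=o_p(1)$. This difference is conditionally centered Gaussian, so its conditional covariance is also $o_p(1)$. Thus $S^{-1}\hat V(S^{-1})'-\Omega_H\to_p0$. ∎

### A.4 Proof of Theorem 4, coverage

On the finite-dimensional space of polynomials of bounded degree that vanish at zero, define the norm

$$\|Q\|_*^2=|\nabla Q(0)|^2+\mathbb E[Q(\mathsf G)-\nabla Q(0)'\mathsf G]^2.$$

Put $Q(u)=\lambda^{-1}[\psi(\theta+\lambda V_H^{1/2}u)-\psi(\theta)]$. Then $s=\|Q\|_*>0$ and $\sigma=|\nabla Q(0)|$.

Let $U=V_H^{-1/2}(\hat\theta-\theta)$ and $M=(V_H^{-1/2}\hat VV_H^{-1/2})^{1/2}$. Then $s(\hat\theta,\hat V,\lambda)=\|\hat Q\|_*$, where

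$$\hat Q(u)=Q(U/\lambda+Mu)-Q(U/\lambda).$$

Since $U/\lambda\to_p0$ and $M\to_pI$, the linear map $Q\mapsto\hat Q$ converges in probability to the identity. This proves the first claim.

All coefficients of $Q$ are $O(s)$. Therefore

$$\psi(\hat\theta)-\psi(\theta)=\lambda Q(U/\lambda)=\nabla Q(0)'U+O_p(s/\lambda),$$

and Theorem 2 gives the second claim. ∎

### A.5 Proof of Theorem 5, comparison with least squares

Part (a) is Lemma S.1. For (b), put $\bar X_t=\Gamma_H^{-1/2}X_t$. The second moment of $\bar X_{t-1}-w_t$ is at most $d$ for $t\le H$. For $t>H$ it is at most $\operatorname{tr}\Gamma_H^{-1}(\Gamma_\infty-\Gamma_H)$, which tends to zero by Lemma S.1.

By Lemma S.2(a), the $L^4$ norm of $\bar X_{t-1}-w_t$ is at most $C$ times its $L^2$ norm. The martingale property, and Lemma S.2(c) applied to $w_tw_t'$, now give

$$T^{-1/2}\sum_{t\le T}\eta_t(\bar X_{t-1}-w_t)'\to_p0,\qquad T^{-1}\sum_{t\le T}\bar X_{t-1}\bar X_{t-1}'\to_pI. \tag{13}$$

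So $\hat A^{LS}$ has the same expansion as $\hat A$ in Theorem 1. ∎

### A.6 Proof of Theorem 6, efficiency bound

The argument rests on the following lemma, which also holds along subsequences.

**Lemma A.1.** *Fix $\delta\in(0,1)$ and let $H=\lceil\delta T\rceil$. Let $\theta_T\in\mathcal A\times\mathcal K$ and $s_T>0$, and let $\psi_T$ be arbitrary functions. With $V_H$ evaluated at $\theta_T$, suppose that*

$$Q_T(u)=\big[\psi_T(\theta_T+V_H^{1/2}u)-\psi_T(\theta_T)\big]/s_T$$

*converges locally uniformly to a polynomial $Q$. Suppose that $Q$ is either linear with $|\nabla Q|=1$ or of degree at least two. If $CI_T$ is valid and $0<\ell<2c_\alpha$, then $P_{\theta_T}(|CI_T|>\ell s_T)$ does not tend to zero.*

*Proof.* Let $E_T=\{|CI_T|>\ell s_T\}$, and suppose that $P_{\theta_T}(E_T)\to0$.

**Step 1. Moving away from the unit circle.** For each $i\ge2$, let $\theta_T^i$ be $\theta_T$ with $A$ replaced by the matrix $A^\circ$ of Lemma S.5. By part (c) of that lemma, $u_T^i=V_H^{-1/2}(\theta_T^i-\theta_T)$ is bounded in $T$. So is the divergence

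$$KL(P_{\theta_T^i}\|P_{\theta_T})=\tfrac12\sum_{t\le T}\mathbb E_{\theta^i_T}|B^{-1}(A^\circ-A)X_{t-1}|^2.$$

The inequality $P_1(E)\log(1/P_0(E))\le KL(P_1\|P_0)+\log2$ then gives $P_{\theta_T^i}(E_T)\to0$ for each $i$.

Let $i=i_T\to\infty$ slowly enough. The resulting sequence $\theta_T^\circ=\theta_T+V_H^{1/2}u_T$ satisfies

$$P_{\theta_T^\circ}(E_T)\to0,\qquad(Q_T-Q)(u_T+\cdot)\to0\ \text{ locally uniformly},$$

$$T(1-\rho(A^\circ))\to\infty,\qquad\Gamma_\infty(A^\circ)\preceq(1+o(1))\Gamma_H(A).$$

**Step 2. The local experiment at $\theta_T^\circ$.** Let $\tau=V_H^{1/2}u$ with $u$ bounded. Let $\Delta$ and $\Delta_B$ be the corresponding changes in $A$ and $B$. Then $|\Delta\Gamma_\infty(A^\circ)^{1/2}|=O(T^{-1/2})$. With $\rho=\rho(A^\circ)$, Lemma S.1 gives

$$\sum_{j\ge0}|\Delta K_j(A^\circ)|=O(T^{-1/2})\Big(1+\sum_{j\ge1}\rho^{j/2}j^{-1/2}\Big)=O\big([T(1-\rho)]^{-1/2}\big)\to0.$$

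By (6), $L_{A^\circ+\Delta}$ is invertible on the closed unit disc for large $T$. So $A^\circ+\Delta\in\mathcal A$.

Put $\varepsilon_t=B^{-1}\eta_t$, $m_t=B^{-1}\Delta X_{t-1}$ and $G=B^{-1}\Delta_B$. Under $\theta_T^\circ$, the log likelihood ratio of $\theta_T^\circ+\tau$ is

$$\sum_t\Big[\tfrac12|\varepsilon_t|^2-\tfrac12|(I+G)^{-1}(\varepsilon_t-m_t)|^2-\log\det(I+G)\Big].$$

Choose $H^\circ=o(T)$ with $H^\circ(1-\rho)\to\infty$, and apply (11) and (13) at $\theta_T^\circ$ with horizon $H^\circ$. Expanding to second order in $G$ turns the log likelihood ratio into

$$\sum_t(m_t'\varepsilon_t+\varepsilon_t'G\varepsilon_t-\operatorname{tr}G)-\tfrac12\tau'\mathcal I_T\tau+o_p(1),\qquad\mathcal I_T=T\operatorname{diag}(\Gamma_\infty(A^\circ)\otimes\Sigma^{-1},\mathcal I_B).$$

The sum equals $\tau'\mathcal I_T^{1/2}\mathsf G_T$ with $\mathsf G_T\to_dN(0,I)$. The experiment is therefore locally asymptotically normal. By (5) and Step 1, $\mathcal I_T\preceq(1+o(1))V_H^{-1}$.

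Two consequences follow. First, these local laws are contiguous to $P_{\theta_T^\circ}$, so $E_T$ has vanishing probability under each of them. Second, their likelihood ratios are uniformly integrable, so total variation distances approach those of the Gaussian shift experiment. The distance between the laws indexed by $u$ and $u+v$ is thus at most $2\Phi(|v|/2)-1+o(1)$.

**Step 3. A chain of separated values.** Fix $\ell_1\in(\ell,2c_\alpha)$ and an integer $M$. I claim there are a vector $v$ with $|v|=\ell_1$ and bounded numbers $a_T$ such that

$$f_T(x)=Q(u_T+xv)-Q(u_T+(x-1)v)$$

has constant sign and modulus at least $\ell_1$ on $[a_T,a_T+M]$.

If $Q$ is linear, take $v=\ell_1\nabla Q$. If $Q$ has degree $D\ge2$, take $v$ at which its top-degree part is nonzero. Then $f_T$ has degree $D-1$, and its leading coefficient does not depend on $T$. So there is a fixed $R$ such that $|f_T|\ge\ell_1$ at distance at least $R$ from all complex roots of $f_T$. Among $D$ fixed disjoint open intervals of length $M+2R$, one contains the real part of no root. Its middle part serves as $[a_T,a_T+M]$.

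For $j=0,\dots,M$, let $P_j$ and $\psi_j$ be the law and the value of $\psi_T$ at $\theta_T^\circ+(a_T+j)V_H^{1/2}v$. After reversing the order if necessary,

$$\psi_j-\psi_{j-1}\ge(\ell_1+o(1))s_T.$$

**Step 4. Contradiction.** Let $\underline\psi$ be the lower endpoint of $CI_T$. For large $T$ and outside $E_T$, covering $\psi_j$ requires $\psi_{j-1}<\underline\psi\le\psi_j$. Validity and Step 2 give

$$\begin{aligned}1-\alpha-o(1)&\le P_j(\underline\psi\le\psi_j)-P_j(\underline\psi\le\psi_{j-1})\\&\le P_j(\underline\psi\le\psi_j)-P_{j-1}(\underline\psi\le\psi_{j-1})+2\Phi(\ell_1/2)-1+o(1).\end{aligned}$$

Average over $j=1,\dots,M$. The sum telescopes, leaving $1-\alpha\le1/M+2\Phi(\ell_1/2)-1$. Since $\ell_1<2c_\alpha$, this fails for large $M$. ∎

**Proof of part (a).** Suppose the probability tends to zero along a subsequence $\theta_T$. Take $s_T=s(\theta_T,V_{\lceil\delta T\rceil},\lambda)$. The polynomials $Q_T$ of Lemma A.1 then satisfy $\|\lambda^{-1}Q_T(\lambda\,\cdot)\|_*=1$.

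Since $\lambda$ is fixed, a further subsequence converges to a polynomial $Q$ with the same normalization. If $Q$ is linear, this normalization means $|\nabla Q|=1$. Lemma A.1 with $\ell=(1-\epsilon)2c_\alpha$ gives a contradiction.

**Proof of part (b).** Let $\mathcal K_j$ be increasing compact sets that eventually contain every $\mathcal K$. By (a) and the definition of a standard interval, there are increasing integers $T_j\ge jp$ such that

$$\ell_T(\theta)\ge(1-1/j)\,2c_\alpha\,s(\theta,V_{\lceil T/j\rceil},j)\qquad\text{for all }T\ge T_j,\ \theta\in\mathcal A\times\mathcal K_j.$$

Set $\bar\lambda_T=\max\{j:T_j\le T\}$. Apply the display with $j=\lambda_T$, and use Theorem 4. ∎

### A.7 Proof of Theorem 7, growing horizons

**Step 1.** Let $h\le H\le T$ with $h=o(T)$. Perturb $\theta$ by $V_H^{1/2}u$, where $u$ lies in a bounded complex set. In (6), the coefficients $D_1,\dots,D_h$ have $\ell^2$ norm $O(T^{-1/2})$, and hence $\ell^1$ norm $O(\sqrt{h/T})$.

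The perturbed IRF series is $L_A^{-1}\sum_{j\ge0}D^j$. By Young's convolution inequality, for $j\ge1$ the $h$th coefficient of $e_i'L_A^{-1}D^j$ has norm at most

$$\Big(\sum_{l<h}|e_i'C_l|^2\Big)^{1/2}O(T^{-1/2})\,\big[O(\sqrt{h/T})\big]^{j-1}.$$

Also, $\beta$ is bounded and moves by $O(T^{-1/2})$. Therefore

$$\psi_h(\theta+V_H^{1/2}u)=\psi_h(\theta)+\nabla\psi_h(\theta)'V_H^{1/2}u+O(r_h). \tag{14}$$

Young's inequality also shows that $r_h$ changes by a factor $1+o(1)$. Cauchy's estimate applied to (14) shows that $V_H^{1/2}\nabla\psi_h$ changes by $O(r_h)$. When $H=o(T)$, these bounds are uniform in $h\le H$.

**Step 2. Part (a).** By Step 1 and Theorems 2–3, $\max_h|\hat s_h/s_h-1|\to_p0$. Define the seminorms

$$n_T(u)=\max_h|\nabla\psi_h'V_H^{1/2}u|/s_h\le|u|.$$

The maximal studentized error is $n_T(V_H^{-1/2}(\hat\theta-\theta))+o_p(1)$. Its bootstrap analog is $n_T(V_H^{-1/2}(\theta^*-\hat\theta))+o_p(1)$.

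Along a subsequence, $n_T$ converges locally uniformly to a seminorm $n_\infty$. Either $n_\infty=0$, or $n_\infty(\mathsf G)$ has a continuous distribution function that is strictly increasing on $[0,\infty)$. In both cases $\hat c$ converges in probability to the larger of $c_\alpha$ and the $1-\alpha$ quantile of $n_\infty(\mathsf G)$. This proves the coverage bound.

If $\max_h\sigma_h/s_h\to1$, then $n_\infty(u)\ge|a'u|$ for some unit vector $a$. The quantile is then at least $c_\alpha$, so coverage is exact. The bound on $\hat c$ follows from Cauchy–Schwarz.

**Step 3. Part (b).** Fix $j\ge2$ and $H=\lceil T/j\rceil$. Suppose that

$$2c_\alpha\sigma_h>(1+1/j)\ell_T+\lambda r_h$$

along a subsequence of points in $\mathcal A\times\mathcal K_j$. Then $r_h/\sigma_h\to0$. By (14), Lemma A.1 applies along a further subsequence, with $s_T=\sigma_h$ and $Q$ linear. This contradicts $\ell_T<2c_\alpha\sigma_h/(1+1/j)$.

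The reverse inequality therefore holds on $\mathcal A\times\mathcal K_j$ for all large $T$. Now let $j=j_T\to\infty$ slowly enough. ∎

# Supplementary Appendix

## S.A Auxiliary lemmas

Assumptions 1–2 hold throughout. The first lemma is a version of Turán's (1984) inequality for power sums. It replaces the Jordan decomposition, which is not continuous in $A$.

**Lemma S.1 (growth of IRFs).** *There is a $\kappa\ge1$ depending only on $d$ such that, with $\rho=\rho(A)$,*

$$K_j\Sigma K_j'\preceq\kappa\rho^jj^{-1}\Gamma_j\qquad(j\ge12d).$$

*Consequently $\Gamma_M\preceq\min\{(M/m)^\kappa,\ e^{\kappa/(m(1-\rho))}\}\,\Gamma_m$ for $M\ge m\ge12d$.*

*Proof.* Let $f_j=a'F^jv$, and take an integer $s\in[j/(6d),j/(4d)]$. The characteristic polynomial of $F^s$ has coefficients bounded by $2^d$. By Cayley–Hamilton, $F^{4ds}=\sum_{i<d}c_iF^{is}$ with $|c_i|\le C_d$. Hence

$$|f_j|^2\le C_d\sum_{i<d}|f_{j-(4d-i)s}|^2,$$

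and every index on the right lies in $[0,j/2)$. There are at least $j/(24d)$ admissible values of $s$, and for each $i$ they give distinct indices. Averaging over $s$ yields $|f_j|^2\le(\kappa/j)\sum_{l<j/2}|f_l|^2$.

If $\rho>0$, apply this bound to $F/\rho$ and use $\rho^{2j-2l}\le\rho^j$. If $\rho=0$, then $f_j=0$. Summing over the columns $v$ of $K_0\Sigma^{1/2}$ proves the first claim. The second follows by iterating $\Gamma_{j+1}\preceq(1+\kappa\rho^j/j)\Gamma_j$. ∎

The next lemma collects standard facts. Wick products are defined recursively by

$$\prod_{i\in I}Y_i=\sum_{U\subset I}\mathbb E\Big[\prod_{i\in I\setminus U}Y_i\Big]\,{:}\prod_{i\in U}Y_i{:}\,,$$

where the empty Wick product equals one. The diagram formula (Giraitis and Surgailis, 1986) gives the expected product of two Wick products. It is a sum of products of cumulants, taken over the partitions in which every block meets both factors.

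**Lemma S.2 (moments).**

*(a) For nonrandom coefficients, $\|\sum_tc_t\eta_{it}\|_8\le C|c|$ and $\|\sum_{s<t}c_{ts}\eta_{it}\eta_{js}\|_4\le C|c|$.*

*(b) The cumulants of $(\eta_t,Z_t\eta_t)$ up to order eight are absolutely summable over all dates but one. For $r\le4$ coordinates $Y^1,\dots,Y^r$ of this process,*

$$\Big\|\sum c_{t_1\dots t_r}\,{:}Y^1_{t_1}\cdots Y^r_{t_r}{:}\Big\|_2\le C|c|.$$

*Also, $\|\sum_{t\in I}g_t\|_4\le C|I|^{1/2}$ for every interval $I$.*

*(c) Let $Y_t$ depend only on the dates $[t-L,t+L]$, with $L=o(T)$ and $\|Y_t\|_2\le C$. Then $T^{-1}\sum_t(Y_t-\mathbb EY_t)\to_p0$ for sums of $O(T)$ consecutive terms.*

*Proof.* (a) The Burkholder and Minkowski inequalities give $\|\sum_td_t\|_r^2\le C\sum_t\|d_t\|_r^2$ for martingale differences $d_t$. Apply this once for linear forms and twice for quadratic forms.

(b) Split the dates of a cumulant of order $r$ at their largest gap $m$. The cumulant would vanish if all moments factored across the gap, so Davydov's inequality bounds it by $C\alpha_{\rm mix}(m)^{1-r/q}$. With one date fixed there are $O(m^{r-2})$ such configurations, which gives summability. The same argument applies to $g_t$ with $r\le4$ and $q/2$ in place of $q$, and gives the last bound.

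By the diagram formula, the covariance matrix of the Wick products has bounded absolute row sums. Its operator norm is therefore bounded.

(c) Truncating at level $M$ costs at most $C/M$ in $L^1$. The truncated average has variance at most $CM^2[(L+\sqrt T)/T+\alpha_{\rm mix}(\lfloor\sqrt T\rfloor)]$, which tends to zero. ∎

The third lemma uses a small-ball argument in the spirit of Simchowitz et al. (2018). Lemma S.1 allows it to be carried out without logarithmic losses.

**Lemma S.3 (residuals).** *Let $N/T\to1$. There are vectors $x_t$ of fixed dimension and a matrix $\pi=O_p(1)$ such that $\hat\eta_t-\eta_t=\pi'x_t$ for $t\le N$. Each coordinate of $x_t$ is either nonrandom or a nonrandom linear combination of shocks dated before $t$. Moreover $\sum_t\|x_t\|_4^2\le C$.*

*Proof.* **Step 1.** Put $U_t=\sum_{j<t}K_j\eta_{t-j}$. The vector $(X_{t-1}-U_{t-1},\mu_t)$ evolves by a block triangular matrix with characteristic polynomial $\det(zI-F)(z-1)^{k+1}$. So each of its coordinates, viewed as an element of $\mathbb R^N$, lies in the solution space $\mathcal M$ of the corresponding recurrence. This space is nonrandom and has dimension $d+k+1$, whatever $X_0$ and $\Pi$ are.

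Let $\mathbf u$ be the matrix with rows $N^{-1/2}U_{t-1}'\Gamma_N^{-1/2}$. Form $\mathbf x$ by appending an orthonormal basis of $\mathcal M$ to the columns of $\mathbf u$, and let $x_t'$ be its rows. The moment bound follows from Lemma S.2(a).

The span of $\mathbf x$ contains the regressors. Hence the stacked residual errors equal $\mathbf x\pi$ for some $\pi$, and their norm is at most $|\mathbf x'\eta|/\sigma_{\min}(\mathbf x)$. The martingale $\mathbf x'\eta$ is $O_p(1)$, so it suffices to show that $1/\sigma_{\min}(\mathbf x)=O_p(1)$. Since $|\mathbf u|=O_p(1)$, this reduces to showing that

$$\min_{|a|=1}\operatorname{dist}(\mathbf ua,\mathcal M)\ \text{ is bounded away from zero in probability.} \tag{15}$$

**Step 2.** Fix an integer $r\ge1$ and put $\epsilon_r=(8r)^{-(\kappa+1)/2}/6$. I claim that for all nonrandom sequences of unit vectors $a$ and vectors $w\in\mathbb R^N$,

$$\limsup_TP(|\mathbf ua-w|\le\epsilon_r)\le2(1-c)^r, \tag{16}$$

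where $c>0$ does not depend on $r$.

Let $v_t=a'\Gamma_N^{-1/2}U_t$, $\bar w_t=\sqrt Nw_{t+1}$, $L=\lfloor N/(r+1)\rfloor$ and $\epsilon=\sqrt{8r}\,\epsilon_r$. For $s=0,\dots,L-1$, consider the disjoint progressions $t_i=s+iL$, $i=1,\dots,r$. On the event in (16), at least half of them satisfy $\max_i|v_{t_i}-\bar w_{t_i}|\le\epsilon$. By Markov's inequality, it is enough to bound the probability of this for each $s$ by $(1-c)^r+o(1)$.

Put $t_0=s$. Write $v_{t_i}=\phi_i+\chi_i+o_p(1)$, where $\phi_i$ collects the shocks dated up to $t_{i-1}$ and $\chi_i$ collects those after $t_{i-1}+\sqrt N$. The omitted shocks enter with lags above $L/2$, so their variance is $O(\sqrt N/L)$ by Lemma S.1.

The same lemma gives $\operatorname{Var}\chi_i\ge(8r)^{-\kappa}=(6\epsilon)^2$. Lemma S.2(a) gives $\mathbb E(\chi_i-x)^4\le C[\mathbb E(\chi_i-x)^2]^2$ for all real $x$. The Paley–Zygmund inequality then yields

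$$\sup_xP(|\chi_i-x|\le3\epsilon)\le1-c.$$

Let $E_i$ be the event that the first $i$ inequalities hold. Both $E_{i-1}$ and $\phi_i$ are $\mathcal F_{t_{i-1}}$-measurable, and $\mathbb E\phi_i^2\le1$. Partition the values of $\phi_i$ in $[-M,M]$ into intervals of length at most $\epsilon$, and apply the mixing bound to each. This gives

$$P(E_i)\le(1-c)P(E_{i-1})+M^{-2}+o(1),$$

uniformly in $s$. Letting $M\to\infty$ and iterating proves (16).

**Step 3.** The event $|\mathbf u|\le r$ has probability at least $1-C/r^2$. Take an $\epsilon_r/(4r)$-net of unit vectors $a$, and an $\epsilon_r/4$-net of the ball of radius $r$ in $\mathcal M$. There are at most $Cr^C$ pairs of net points.

If $|\mathbf u|\le r$ and the minimum in (15) is at most $\epsilon_r/2$, then the event in (16) occurs for one of these pairs. So the minimum is at most $\epsilon_r/2$ with limiting probability at most $C/r^2+Cr^C(1-c)^r$. This tends to zero as $r\to\infty$, which proves (15). ∎

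The fourth lemma extends the admissible range of horizons from $o(\sqrt T)$, which Cauchy–Schwarz would give, to $o(T)$.

**Lemma S.4 (a quartic form).** *Let $c_{t,h}$ and $f_j$ be nonrandom, with $|c_{t,h}|\le c_t$. Let each $\eta$ below stand for an arbitrary fixed coordinate. Then*

$$W=\sum_{t=1}^T\sum_{s=1}^N\sum_{1\le l<h\le H}c_{t,h}f_{h-1-l}\,\eta_t\eta_{t-h}\eta_{s+l}\eta_s$$

*satisfies $\mathbb EW^2\le CTH|c|^2|f|^2$, where $|c|^2=\sum_tc_t^2$.*

*Proof.* Index the terms by $\tau=(t_1,t_2,t_3,t_4)=(t,t-h,s+l,s)$, and call their coefficients $a(\tau)$. For $U\subset\{1,2,3,4\}$, let $m_U(\tau)$ be the expected product of the factors outside $U$. In the Wick expansion of $W$, the part indexed by $U$ has coefficients

$$a_U(\tau_U)=\sum_{\tau_{U^c}}a(\tau)m_U(\tau).$$

By Lemma S.2(b), it suffices to show that $\sum a_U^2\le CTH|c|^2|f|^2$ for each $U$.

For $|U|=4$ this is immediate. For $|U|=3$, $m_U=0$. For $|U|\in\{1,2\}$, Cauchy–Schwarz gives

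$$\sum a_U^2\le\Big(\sup_{\tau_U}\sum_{\tau_{U^c}}|m_U|1\{a\ne0\}\Big)\Big(\sum_\tau|m_U|a^2\Big).$$

I show that the first factor is at most $CH$ and the second at most $CH|c|^2|f|^2$.

*Case $|U|=2$.* Here $m_U$ vanishes unless the two dates outside $U$ coincide. This requires one of them to be in $\{t_1,t_2\}$ and the other in $\{t_3,t_4\}$. Given $\tau_U$, the common date has at most $H$ values, which bounds the first factor. The coincidence determines $s$ from $(t,h,l)$, which bounds the second.

*Case $|U|=1$.* Here $m_U$ is a third cumulant, which is summable once any one of its dates is fixed. The remaining date lies within $H$ of one of these three. Hence, with any single date fixed, $\sum|m_U|1\{a\ne0\}\le CH$. This bounds the first factor. It also bounds the second, because $a(\tau)^2\le c_{t_1}^2|f|^2$.

*Case $U=\emptyset$.* The four dates cannot form two equal pairs, since that would require $h=0$, $h=l$ or $h=-l$. So $m_\emptyset$ is a fourth cumulant, and $|a_\emptyset|\le C|f|\sum_tc_t\le C\sqrt T|c||f|$. ∎

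The last lemma constructs the least favorable stationary model. It flips roots with Blaschke matrices, a device familiar from Lippi and Reichlin (1994).

**Lemma S.5 (damping).** *Fix $\delta\in(0,1)$ and an integer $i\ge2$, and let $H=\lceil\delta T\rceil$. For all large $T$ and every $A\in\mathcal A$, there is a real $A^\circ\in\mathcal A$ such that:*

*(a) $\rho(A^\circ)\le1-i/T$;*

*(b) $\Gamma_\infty(A^\circ)\preceq(1+C/\sqrt i)\,\Gamma_H(A)$;*

*(c) $T|(A^\circ-A)\Gamma^{1/2}|^2\le C_{i,\delta}$ for both $\Gamma=\Gamma_H(A)$ and $\Gamma=\Gamma_\infty(A^\circ)$.*

*Proof.* **Step 1. Choice of scale.** Let $m_0=\lfloor\delta T/i^{2i}\rfloor$. The $i$ ranges $[m/i,mi)$ with $m=m_0i^{2l-1}$, $l=1,\dots,i$, are disjoint and lie in $[0,H)$. So the traces of $\Gamma_H^{-1}(\Gamma_{mi}-\Gamma_{m/i})$ sum to at most $d$. For one of these $m$,

$$\Gamma_{mi}-\Gamma_{m/i}\preceq(d/i)\Gamma_H. \tag{17}$$

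This $m$ satisfies $i\le T/m\le C_{i,\delta}$. Choose $r\in[1-2/m,1-1/m]$ that is not the modulus of an eigenvalue of $F$.

**Step 2. Root flipping.** Let $\omega$ be an eigenvalue of $F$ with $|\omega|>r$, and let $v$ be a unit vector with $v^*L_A(1/\omega)=0$. Put

$$\omega^\circ=\frac{r^2}{\bar\omega},\qquad\phi(z)=\frac{|\omega|}r\cdot\frac{1-\omega^\circ z}{1-\omega z},\qquad U_1(z)=I-vv^*+\phi(z)vv^*.$$

On the circle $|z|=1/r$, $|\phi|=1$ and $U_1$ is unitary. Since $1-\omega z$ divides $v^*L_A(z)$, the product $U_1L_A$ is a polynomial of degree at most $p$. Up to a constant, its determinant is $\det L_A$ with the factor $1-\omega z$ replaced by $1-\omega^\circ z$.

Repeat the operation on the new polynomial, at most $d$ times in all. The result is a polynomial $\tilde L=UL_A$ that is invertible on $|z|\le1/r$, with $U$ unitary on the circle. Define $A^\circ$ by $L_{A^\circ}=\tilde L(0)^{-1}\tilde L$. Then $\rho(A^\circ)<r$, which proves (a).

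To see that $A^\circ$ is real, let $\check L$ be $\tilde L$ with conjugated coefficients. On the circle, $\check L^*\check L=L_A^*L_A=\tilde L^*\tilde L$. So $\check L\tilde L^{-1}$ and its inverse are analytic on the closed disc and unitary on its boundary. By the maximum principle both have operator norm at most one inside, so they are unitary throughout. An analytic unitary-valued function is constant. Hence $\check L(0)^{-1}\check L=\tilde L(0)^{-1}\tilde L$, as required.

**Step 3. Size of the perturbation.** Since $|\omega-\omega^\circ|\le4/m$, the Taylor coefficients of $\phi$ of positive order are at most $C/m$. The coefficient of $1/\phi$ of order $j\ge1$ is at most $Cr^{j-1}/m$. Both constant terms lie in $[1/2,2]$.

Let $\Theta=L_{A^\circ}L_A^{-1}=U(0)^{-1}U$, and write $\Theta^{-1}=I+\sum_{j\ge1}\vartheta_jz^j$. Multiplying at most $d$ factors gives

$$|\Theta_j|\le\frac Cm\Big(1+\frac jm\Big)^d\quad(j\ge1),\qquad\sum_j|\vartheta_j|\le C,\qquad\sum_j|\vartheta_j|^2\le\frac Cm. \tag{18}$$

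By (6), $(A^\circ-A)K_{j-1}(A)=-\Theta_j$ and $(A^\circ-A)K_{j-1}(A^\circ)=\vartheta_j$. Since $T/m\le C_{i,\delta}$, part (c) follows.

**Step 4. The information bound.** The series $\sum_jK_j(A^\circ)z^j$ equals $\sum_jK_j(A)z^j$ times $\Theta^{-1}$. Take $a$ with $a'\Gamma_H(A)a=1$, and measure sequences of row vectors by $\|f\|^2=\sum_jf_j\Sigma f_j'$.

Split $(a'K_j(A))_{j<mi}$ into its part $f^1$ on $j<m/i$ and the rest $f^2$. Then $\|f^1\|\le1$ and $\sum_j|f_j^1|\le C\sqrt{m/i}$. By (17), $\|f^2\|\le\sqrt{d/i}$. Young's inequality and (18) give

$$\big(a'\Gamma_{mi}(A^\circ)a\big)^{1/2}\le\|f^1\|+\|f^1*\vartheta\|+\|f^2*\Theta^{-1}\|\le1+C/\sqrt i.$$

Finally, $\rho(A^\circ)\le1-1/m$, so Lemma S.1 gives $\Gamma_\infty(A^\circ)\preceq e^{\kappa/i}\Gamma_{mi}(A^\circ)$. This proves (b). ∎
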